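\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\begin{center}
\large \bf Divisorial canonicity of singular Fano hypersurfaces\\
via plane curves
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\parshape=1
3cm 10cm \noindent {\small We give a short proof of Pukhlikov's
theorem that regular Fano hypersurfaces of index one with
non-degenerate double points are divisorially canonical. Smooth
and singular points are treated together, by reduction to a germ
of a plane curve. The proof works from dimension 5 on, instead of
8, and needs one regularity condition fewer.} \vspace{1cm}

\section*{Introduction}

{\bf 0.1. Divisorial canonicity.} We work over ${\mathbb C}$. A
factorial Fano variety $V$ with $\mathop{\rm Pic}V={\mathbb Z}K_V$
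is {\it divisorially canonical}, or satisfies the condition $(C)$,
if all pairs $(V,\frac1nD)$ with $D\in|-nK_V|$, $n\geq 1$, are
canonical. In other words, no exceptional prime divisor $F$ over
$V$ satisfies the Noether-Fano inequality
\begin{equation}\label{nf}
\nu_F(D)>na(F),
\end{equation}
where $a(F)$ is the discrepancy. The notion is due to Pukhlikov
[1], who showed that direct products of such varieties are
birationally superrigid. He verified $(C)$ for general
hypersurfaces of index one and dimension at least 5 in [1], and for
hypersurfaces with double points in [2].\vspace{0.3cm}

{\bf 0.2. The regularity conditions.} Let $V\subset{\mathbb
P}={\mathbb P}^{M+1}$, $M\geq 5$, be a hypersurface of degree $M+1$
whose singular points, if any, are non-degenerate double points.
Given $o\in V$, put $\mu=\mult_oV\in\{1,2\}$. In affine coordinates
$z_1,\dots,z_{M+1}$ centred at $o$, expand the equation of $V$ into
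forms $q_i$ of degree $i$:
$$
f=q_{\mu}+\dots+q_{M+1},\qquad f_j=q_{\mu}+\dots+q_j.
$$
We keep the labels of [2]. At a smooth point the conditions are as
follows.\vspace{0.1cm}

(R1.1) The forms $q_1,\dots,q_M$ make a regular sequence.

(R1.2) Each irreducible component of the cone $\{q_1=q_2=q_3=0\}$
spans the hyperplane $\{q_1=0\}$.

(R1.3) The set $V\cap\{q_1=q_2=0\}\subset{\mathbb P}$ is
irreducible. Its section by a hyperplane through $o$ is irreducible
and reduced, or else has the form $B_1+B_2$ (possibly with
$B_1=B_2$), where each $B_i$ is an irreducible section of $V$ by a
linear subspace of codimension 3 and $\mult_oB_i=3$.\vspace{0.1cm}

At a double point we impose a single condition.\vspace{0.1cm}

(R2.1) The forms $q_2,\dots,q_{M+1}$ make a regular
sequence.\vspace{0.1cm}

{\bf Remark 0.1.} In [2] the set in (R1.3) is written as the closure
of its affine part. This is the same set. A component at infinity
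would be a quadric or a linear space of dimension $M-2\geq 3$, while
by (R1.1) each smooth point of $V$ lies on only finitely many lines
of $V$.\vspace{0.3cm}

{\bf 0.3. The main result.} We prove the following statement.

{\bf Theorem 1.} {\it Let $M\geq 5$. If $V$ satisfies (R1.1-R1.3) at
each smooth point and (R2.1) at each double point, then $V$ is
divisorially canonical.}

This contains the main result of [2], Theorem 5 there. That theorem
assumes in addition that $M\geq 8$ and that each double point
satisfies a further condition (R2.2), which prescribes the
irreducibility and the multiplicities of linear sections of the sets
$V\cap\{q_2=\dots=q_k=0\}$, $2\leq k\leq 5$.\vspace{0.3cm}

{\bf 0.4. Plan of the paper and idea of the proof.} In suitable
local coordinates the germ $o\in V$ is a vector space or a quadric
cone. Either way it is swept out by planes through $o$. Our main
observation is that a non-canonical pair becomes non log canonical
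on these planes. For the quadric cone the reason is that such a plane
is the double locus of a normal crossing divisor $\{xy=0\}$ in
${\mathbb C}^4$, which is a linear section of the cone.

The local problem thus becomes a problem about a plane curve, and one
blow up solves it. The outcome, in \S 1, is a hyperplane section of
$V$ on which the equation of $D$ vanishes at $o$ to order greater
than $2n$. In \S 2 we see that this contradicts the standard bound
for multiplicities of subvarieties. At a double point the
contradiction is immediate.

We quote only textbook results: inversion of adjunction, Kleiman's
transversality theorem, factoriality of hypersurfaces and B\'ezout's
theorem. No statement of [1] or [2] is assumed. In particular, the
proof covers the smooth points, for which [2] refers to
[1].\vspace{0.3cm}

{\bf 0.5. Remarks on earlier work.} The proof in [2] uses the
connectedness principle to find a non log canonical centre of large
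dimension on the exceptional quadric. A study of divisors on quadrics
and an induction on Taylor expansions then give a hyperplane section
of that quadric with an estimate for its multiplicity. The estimate
is too weak to conclude at once, so a second hyperplane section,
several cases and (R2.2) are needed. Later versions for quadratic
points of rank at least 8 are in [3,4].

The closest work, and the shortest earlier treatment of quadratic
points known to us, is in Pukhlikov's papers [5] and [6, Sec.~1.6] on
complete intersections. There, for points of high rank, one
hyperplane section and the bound $4n$ for the multiplicity already
suffice. We therefore claim no novelty for this strategy, or for the
statement of Proposition 1.1 in high rank. At smooth points that
statement is essentially [1, Proposition 3].

The proofs just mentioned first exclude all centres meeting the smooth
locus, by a separate argument, so that the singularity becomes
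isolated on a general linear section. They then blow up this singular
section and analyse the locus of non log canonical singularities on
the exceptional quadric. Here there is no such locus to analyse, the
centre need not be isolated, and one argument serves both kinds of
points. The connectedness principle enters only through inversion of
adjunction, which the earlier proofs use as well.

What we believe to be new is Lemma 1.1 at a double point and the
resulting proof of Proposition 1.1. Lemma 1.2 is a standard fact on
surfaces. Lemmas 2.1-2.3 and the cuts made at a smooth point in
Sec.~2.3 are Pukhlikov's techniques [1,7,8]; we include proofs to make
the paper self-contained.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reduction to a plane curve}

{\bf 1.1. Inversion of adjunction.} We use the theorem of Shokurov
and Koll\'ar in the following form.

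{\bf Theorem 2 ([9, Theorem 5.50]).} {\it Let $X$ be a smooth
variety, $S\subset X$ a normal prime divisor with log terminal
singularities, and $\Delta$ an effective ${\mathbb Q}$-divisor whose
support does not contain $S$. The pair $(X,S+\Delta)$ is log
canonical at a point $o\in S$ if and only if $(S,\Delta|_S)$ is.}

Applying it along a flag of smooth subvarieties gives a familiar
consequence:\vspace{0.1cm}

$(*)$ {\it if $(X,\Delta)$ is not log canonical at $o$, then neither
is $(U,\Delta|_U)$, for any smooth $U\ni o$ not contained in
$\mathop{\rm Supp}\Delta$. In particular, taking for $U$ a general
curve, $\mult_o\Delta>1$.}\vspace{0.3cm}

{\bf 1.2. The local statement.} Let $V\subset{\mathbb C}^{M+1}$,
$M\geq 5$, be a hypersurface through the origin $o$, and
$\m\subset{\cal O}_{o,V}$ the maximal ideal. Let $D$ be the divisor
of a polynomial $g$ on $V$. Suppose that an exceptional divisor $F$
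with centre $C\ni o$ satisfies (\ref{nf}), and that one of the
following holds:\vspace{0.1cm}

(a) $\dim C\leq 1$, and both $V$ and $C$ are smooth at $o$;

(b) $C=o$ is a non-degenerate double point of $V$.\vspace{0.1cm}

{\bf Proposition 1.1.} {\it We have $g\in\m^{n+1}$, and there is a
linear form $\lambda(z_*)\notin\m^2$ such that}
$$
g\in(\lambda)+\m^{2n+1}.
$$

The proof occupies the rest of \S 1. We pass to \'etale local
coordinates in which $V$ is a cone; this does not affect
discrepancies or the rings ${\cal O}_{o,V}/\m^k$. In case (a) we
identify $V$ with ${\mathbb C}^M$ so that $C$ becomes a linear
subspace. In case (b) the Morse lemma turns the equation of $V$ into
a non-degenerate quadratic form. (Write the equation as $\sum
a_{ij}(z_*)z_iz_j$, diagonalize the symmetric matrix $(a_{ij})$ over
the local ring, and adjoin square roots of the diagonal entries.)
Linear subspaces in \S 1 are taken in the new coordinates.

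Let $A=\bigoplus A_i$ be the graded ring of the cone and
$E=\mathop{\rm Proj}A$. Thus $E$ is ${\mathbb P}^{M-1}$ or a smooth
quadric in ${\mathbb P}^M$. In both cases $A$ is factorial [10,
Exercise II.6.5].\vspace{0.3cm}

{\bf 1.3. Restriction onto a plane.} The cone over a line $L\subset
E$ is a plane $\Pi\subset V$ through $o$.

{\bf Lemma 1.1.} {\it If $g|_{\Pi}\not\equiv 0$, then the pair
$(\Pi,\frac1nD|_{\Pi})$ is not log canonical at $o$.}

{\bf Proof.} Write $\Delta$ for $\frac1n\{g=0\}$ and for its
restrictions. If a hyperplane $\Lambda$ contains $C$, then
$\nu_F(\Lambda|_V)\geq 1$. By (\ref{nf}), the pair
$(V,\Lambda|_V+\Delta)$ is then not log canonical at $o$.

In case (a) choose $\Lambda\supset C\cup\Pi$. Theorem 2 shows that
$(\Lambda,\Delta)$ is not log canonical at $o$, and $(*)$ gives the
claim.

In case (b) the plane $\Pi$ is isotropic for a quadratic form of rank
$M+1\geq 6$. After a linear change of coordinates, $\Pi$ is the
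$(x_1,x_2)$-plane and
$$
V=\{x_1y_1+x_2y_2+x_3y_3+w_1^2+\dots+w_{M-5}^2=0\}.
$$
Put $\Lambda=\{y_1=0\}$ and $U=\{y_1=y_2=w_*=0\}\cong{\mathbb C}^4$.
Then
$$
V|_U=\{x_3y_3=0\}=U_1+U_2
$$
is a pair of hyperplanes in $U$, meeting along $\Pi$. None of the
following pairs is log canonical at $o$:
\begin{gather*}
({\mathbb C}^{M+1},V+\Lambda+\Delta),\qquad
(\Lambda,V|_{\Lambda}+\Delta),\qquad
(U,U_1+U_2+\Delta),\\
(U_1,\Pi+\Delta),\qquad (\Pi,\Delta).
\end{gather*}
For the first pair this is Theorem 2 with $S=V$. Each of the others
is a restriction of the preceding one: we use $(*)$ for $U$, and
Theorem 2 for $\Lambda$, $U_1$ and $\Pi$. Q.E.D.\vspace{0.3cm}

{\bf 1.4. Plane curves.} Let $\Gamma$ be a germ of a curve in
$\Pi={\mathbb C}^2$ with equation $h=h_l+h_{l+1}+\dots$, where $h_i$
is a form of degree $i$ and $h_l\neq 0$. We view the $h_i$ as forms on
the line $L={\mathbb P}(\Pi)$.

{\bf Lemma 1.2.} {\it If $l\leq 2n$ and $(\Pi,\frac1n\Gamma)$ is not
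log canonical at the origin, then at some point $p\in L$}
$$
\ord_ph_l\geq n+1\quad\mbox{\it and}\quad
\ord_ph_i\geq 2n+1-i\quad\mbox{\it for all }i.
$$

{\bf Proof.} Let $\Pi^+$ be the blow up of the origin, with
exceptional curve $L$, and $\Gamma^+$ the strict transform of
$\Gamma$. The pair
$$
\Bigl(\Pi^+,\ \frac1n\Gamma^++\Bigl(\frac ln-1\Bigr)L\Bigr)
$$
fails to be log canonical at some $p\in L$. The coefficient of $L$ is
at most 1. Raising it to 1 and applying Theorem 2, we get
$\ord_ph_l=(\Gamma^+\cdot L)_p>n$.

In particular $l>n$, so the boundary above is effective, and $(*)$
gives $\mult_p\Gamma^++l>2n$. The left-hand side is the multiplicity
at $p$ of the total transform of $\Gamma$. In the usual chart the
latter has the equation $\sum t^ih_i(s,1)$, so this multiplicity is
$\min_i(i+\ord_ph_i)$. Q.E.D.\vspace{0.3cm}

{\bf 1.5. Proof of Proposition 1.1.} Expand $g=g_l+g_{l+1}+\dots$
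with $g_i\in A_i$, $g_l\neq 0$. If $l>2n$, any $\lambda\notin\m^2$
will do, so let $l\leq 2n$.

Let $\Theta\subset E$ be the union of the zero sets of the non-zero
forms among $g_l,\dots,g_{2n}$. The variety $E$ is homogeneous under a
connected linear group. By Kleiman's theorem [10, Theorem III.10.8],
a general translate $L\subset E$ of a line meets $\Theta$ only at
smooth points of $\Theta$, and transversally. By Lemma 1.1 we can
apply Lemma 1.2 to $h=g|_{\Pi}$, where $\Pi$ is the cone over $L$.

The resulting point $p$ lies on exactly one component $\{\zeta=0\}$ of
$\Theta$, where $\zeta\in A$ is an irreducible form. By
transversality, for $i\leq 2n$ the number $\ord_p(g_i|_L)$ is the
exponent of $\zeta$ in $g_i$. Hence
$$
\zeta^{n+1}\mid g_l\quad\mbox{and}\quad \zeta^{2n+1-i}\mid g_i
\quad\mbox{for } l\leq i\leq 2n.
$$
The first relation gives $l\geq n+1$ and, as $l\leq 2n$, also
$\deg\zeta=1$. Choose a linear form $\lambda$ in the original
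coordinates with $\lambda\equiv\zeta \bmod \m^2$. Modulo $\lambda$
each factor $\zeta$ has order at least 2, so $g_i$ has order at least
$i+(2n+1-i)=2n+1$. Q.E.D.

{\bf Remark 1.1.} For $M\geq 3$ the proof of Lemma 1.1, with $x_2,y_2$
omitted, applies to a general ruling of the quadric cone in place of
$\Pi$. It gives $l>n$, that is, $\mult_oD>2n$. This is the inequality
by which the singular points of double spaces are excluded in [2,
Theorem 4].

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exclusion of non-canonical singularities}

Now let $V\subset{\mathbb P}$ be as in Theorem 1. By Grothendieck's
theorems [11, XI.3.14 and XII.3.7], a hypersurface of dimension at
least 4 with isolated singularities is factorial, and its Picard group
is generated by the hyperplane class. Here this class is $-K_V$, and
each $D\in|-nK_V|$ is cut out by a form of degree $n$.\vspace{0.3cm}

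{\bf 2.1. Multiplicity along a curve.} We recall the cone argument of
[8, Chapter 2, Lemma 2.1].

{\bf Lemma 2.1.} {\it If $D\in|-nK_V|$ and $\Gamma\subset V$ is an
irreducible projective curve disjoint from $\mathop{\rm Sing}V$, then
$m=\mult_{\Gamma}D\leq n$.}

{\bf Proof.} Fix a smooth point $c_0\in\Gamma$ and a general point
$v\in{\mathbb P}$. The lines joining $v$ to the points of $\Gamma$
form a ruled surface $S$ over the normalization of $\Gamma$, with a
map $\psi\colon S\to{\mathbb P}$. Let $\Sigma\subset S$ be the section
given by $\Gamma$, and $H$ the pull back of the hyperplane class. Both
have degree 1 on a fibre and degree 0 on the section contracted to
$v$, so $\Sigma\equiv H$. Hence $\psi^*V=\Sigma+R$, where $R\equiv MH$
is effective. As $v\notin V$, the curve $R$ contains no fibre.

The point $v$ lies off the tangent hyperplanes to $V$ at $c_0$ and at
the singular points of $\Gamma$, so $R$ does not meet $\Sigma$ over
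these points. Moreover, the line $vc_0$ does not meet $D$ outside
$c_0$. Since every component of $R$ meets the fibre over $c_0$, none
of them equals $\Sigma$ or is mapped into $D$.

Near a smooth point of $\Gamma$ the equation $g$ of $D$ lies in
$I_{\Gamma}^m+I_V$. Thus $\psi^*g\in I_{\Sigma}^m+I_R$ at each point
of $R\cap\Sigma$. Adding up local intersection numbers,
$$
n(H\cdot R)\geq m(\Sigma\cdot R)=m(H\cdot R),
$$
and $(H\cdot R)=M\deg\Gamma>0$. Q.E.D.\vspace{0.3cm}

{\bf 2.2. Multiplicity at a point.} Fix $o\in V$. For an irreducible
subvariety $Y\subset V$ through $o$ put
$$
\rho(Y)=\frac{\mult_oY}{\deg Y}\leq 1.
$$

{\bf Lemma 2.2.} {\it Let $h$ be a polynomial of degree at most $k$
with $0\neq h|_Y\in\m^e{\cal O}_{o,Y}$, $e\geq 1$. Then some component
$Y'\ni o$ of $Y\cap\{h=0\}$ satisfies $\rho(Y')\geq\frac ek\rho(Y)$.}

{\bf Proof.} Regarded as a form of degree $k$, the polynomial $h$ cuts
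out on $Y$ an effective cycle of degree $k\deg Y$ and of multiplicity
at least $e\mult_oY$ at $o$ (see [12, Sec.~12.4]). Take its component
with the largest $\rho$. Q.E.D.\vspace{0.1cm}

The next lemma is the method of hypertangent divisors [7], written as
an induction.

{\bf Lemma 2.3.} {\it If $Y$ has codimension $c\leq M-1$ in $V$, then}
$$
\rho(Y)\leq\frac{c+\mu}{M-1+\mu}.
$$

{\bf Proof.} We use descending induction on $c$. For $c=M-1$ the bound
is 1. Let $c\leq M-2$ and $k=c+\mu$.

Suppose that $f_{\mu},\dots,f_k$ all vanish on $Y$. Then so do
$q_{\mu},\dots,q_k$ and $f-f_k=q_{k+1}+\dots$. Hence the $c+2$ forms
$q_{\mu},\dots,q_{k+1}$ vanish on the tangent cone to $Y$ at $o$,
which has codimension $c+1$ in ${\mathbb C}^{M+1}$. As $c+2\leq M$,
this contradicts (R1.1) or (R2.1).

So $f_j|_Y\neq 0$ for some $j\leq k$. On $V$ we have
$f_j=-q_{j+1}-\dots-q_{M+1}\in\m^{j+1}$. Lemma 2.2 and the induction
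hypothesis give
$$
\rho(Y)\leq\frac{j}{j+1}\,\rho(Y')\leq
\frac{k}{k+1}\cdot\frac{k+1}{M-1+\mu},
$$
as required. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Proof of Theorem 1.} Suppose that (\ref{nf}) holds for some
$D\in|-nK_V|$ and some $F$ with centre $C$. Both sides of (\ref{nf})
are additive in $D$, so we may take $D$ prime.

If $C$ is not a double point, then $V$ is smooth at its general point,
and (\ref{nf}) implies, as usual, that $\mult_CD>n$. Then $\dim C\leq
1$, since otherwise $C$ would contain a projective curve missing the
finite set $\mathop{\rm Sing}V$, against Lemma 2.1. Hence a general
point $o\in C$ is of type (a) or (b).

Let $g$ be an affine equation of $D$, of degree at most $n$. Take
$\lambda$ from Proposition 1.1 and put $P=\{\lambda=0\}\subset{\mathbb
P}$. The divisor $V\cap P$ is prime, because its class generates the
class group. It differs from $D$, because $g\in\m^2$ and
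$\lambda\notin\m^2$. So $g$ is non-zero on $V\cap P$ and has order at
least $2n+1$ there. Since $\rho(V\cap P)\geq\mu/(M+1)$, Lemma 2.2
yields an irreducible subvariety $Y\subset V\cap P$, of codimension 2
in $V$, with
\begin{equation}\label{key}
\rho(Y)>\frac{2\mu}{M+1}.
\end{equation}

{\it Let $o$ be a double point.} Then (\ref{key}) reads
$\rho(Y)>4/(M+1)$, which contradicts Lemma 2.3.\vspace{0.1cm}

{\it Let $o$ be a smooth point.} We claim that every component of
$$
W=V\cap P\cap\{q_1=q_2=0\}
$$
has codimension 3 in $V$ and $\rho=3/(M+1)$. Since
$\lambda\notin\m^2$, the form $\lambda$ is not a multiple of $q_1$. By
(R1.1) and (R1.2) the sequence $q_1,q_2,q_3,\lambda$ is then regular.
These are the initial forms of the equations $q_1,q_2,f-f_2,\lambda$
of $W$. So at $o$ the scheme $W$ has codimension 3 in $V$ and
multiplicity 6. If $W$ is irreducible, the claim follows, as its
degree is $2(M+1)$. Otherwise, by (R1.3), its components are linear
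sections of degree $M+1$ and multiplicity 3, and the claim holds
again.

Starting from $Y$, apply Lemma 2.2 first with $f_1\in\m^2$ and then
with $f_2\in\m^3$, omitting a step if the polynomial already vanishes
on the current subvariety. These steps multiply $\rho$ by at least $2$
and $\frac32$, respectively. We end with an irreducible subvariety
$Y^*\subset W$.

Since $W$ has codimension 3, at least one step was made, so
$\rho(Y^*)>3/(M+1)$ by (\ref{key}). Therefore $Y^*$ is not a component
of $W$, and both steps were made. Thus $Y^*$ has codimension 4 in $V$
and, as $M\geq 5$,
$$
\rho(Y^*)>2\cdot\frac32\cdot\frac{2}{M+1}=\frac{6}{M+1}\geq\frac5M.
$$
This contradicts Lemma 2.3, and Theorem 1 is proved. Q.E.D.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\small

\section*{References}

\noindent 1. Pukhlikov A.V., Birational geometry of Fano direct
products, Izvestiya: Mathematics {\bf 69} (2005), no. 6, 1225-1255.
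\vspace{0.2cm}

\noindent 2. Pukhlikov A.V., Birational geometry of singular Fano
varieties, arXiv:0807.3886. \vspace{0.2cm}

\noindent 3. Pukhlikov A.V., Birationally rigid Fano fibre spaces. II,
arXiv:1407.0687. \vspace{0.2cm}

\noindent 4. Pukhlikov A.V., Canonical and log canonical thresholds of
multiple projective spaces, arXiv:1906.11802. \vspace{0.2cm}

\noindent 5. Pukhlikov A.V., Birational geometry of varieties, fibred
into complete intersections of codimension two, arXiv:2101.10830.
\vspace{0.2cm}

\noindent 6. Pukhlikov A.V., Birationally rigid Fano-Mori fibre
spaces, arXiv:2305.16219. \vspace{0.2cm}

\noindent 7. Pukhlikov A.V., Birational automorphisms of Fano
hypersurfaces, Invent. Math. {\bf 134} (1998), no. 2, 401-426.
\vspace{0.2cm}

\noindent 8. Pukhlikov A.V., Birationally Rigid Varieties,
Mathematical Surveys and Monographs {\bf 190}, AMS, 2013.
\vspace{0.2cm}

\noindent 9. Koll\'ar J. and Mori S., Birational Geometry of Algebraic
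Varieties, Cambridge University Press, 1998. \vspace{0.2cm}

\noindent 10. Hartshorne R., Algebraic Geometry, Springer, 1977.
\vspace{0.2cm}

\noindent 11. Grothendieck A., Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2),
North-Holland, 1968. \vspace{0.2cm}

\noindent 12. Fulton W., Intersection Theory, 2nd ed., Springer, 1998.
}

\end{document}
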